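\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
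\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Casimir algebras on nonzero weight spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a toric degeneration in the style of SAGBI theory, we show that the Casimir
operators of the roots generate the centralizer of a Cartan subalgebra in
$U(\gl_n)$, specialized at a weight $\mu$, exactly when no three coordinates of
$\mu$ agree. We deduce that, in every simply laced type, these operators act
irreducibly on the $\mu$-weight space of a simple finite-dimensional module
whenever $\mu$ is nonzero and interior to the weight polytope. All reducibility
therefore comes from zero weight spaces of Levi subalgebras. This answers a
question of Knutson and Procesi away from the zero weight, and produces
irreducible representations of the pure braid groups of types $A$, $D$, and $E$.
\end{abstract}

\maketitle

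\section{Introduction}

This paper concerns a subalgebra of an enveloping algebra called the
\emph{Casimir algebra}. More precisely, we ask when it acts irreducibly on a
weight space. Let $\g$ be a complex simple Lie algebra with Cartan subalgebra
$\h$. Each root $\alpha$ determines a copy of $\fsl_2$ in $\g$, and hence a
Casimir operator $\kappa_\alpha\in U(\g)$. The Casimir algebra $\cC$ is
generated by $\h$ and the $\kappa_\alpha$. It lies in the centralizer
$U(\g)^\h$, so it acts on every weight space $V[\mu]$ of a $\g$-module $V$.

The operators $\kappa_\alpha$ are the residues of a flat connection on the
complement of the root hyperplanes; see \cite{MTL} and \cite{FMTV}. Its monodromy
is a representation of the pure braid group of $\g$ on $V[\mu]$. For $\fsl_n$,
Toledano Laredo identified this monodromy with the action of the quantum Weyl
group in \cite{TL}. If $\cC$ acts irreducibly, then so does the monodromy for
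generic values of its parameter. Knutson and Procesi asked whether $\cC$ acts
irreducibly on the weight spaces of simple modules; see \cite{MTL}. Since
$U(\g)^\h$ always does, a stronger form of the question is whether the
$\kappa_\alpha$ generate $U(\g)^\h$ once $\h$ is specialized at $\mu$.

The closest earlier work is that of Millson and Toledano Laredo \cite{MTL}. They
proved irreducibility for all weight spaces when $\g=\fsl_3$. For every $\g$
other than $\fsl_2$ and $\fsl_3$ they found a reducible \emph{zero} weight space,
and in this way disproved a conjecture of Kwon and Lusztig on braid group
representations \cite{Kwon}. Their paper also contains a result of Etingof: for
fixed $\beta$, the space of weight $\lambda-\beta$ in the Verma module of highest
weight $\lambda$ is irreducible when $\lambda$ lies in some Zariski open set.
That set is not explicit and depends on $\beta$. As far as we know, the question
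has remained open for nonzero weights, even for regular weights of $\fsl_4$.

Our approach resembles in outline the method that Almousa, Lin, and Liske applied to
Rees algebras of determinantal facet ideals in \cite{ALL}, following Conca,
Herzog, and Valla \cite{CHV}. One passes to a toric initial algebra, factors its
monomials combinatorially, and lifts relations while controlling the lower terms.
Here the initial algebra is the toric ring of cycles in a complete directed
graph; for $\fsl_3$, the associated graded ring was already used in \cite{MTL}.
In \cite{ALL} every lifted relation reduces to zero, which proves that the given
generators are a SAGBI basis. In our setting the lifted relations leave
remainders, and these remainders are exactly the missing generators.

The remaining sections are arranged as follows. Section~\ref{sec:prelim} collects
notation and background. In Section~\ref{sec:initial} we subduct lifted relations
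(Lemma~\ref{lem:lift}) and settle the strong form of the question for $\gl_n$ at
every complex weight: generation holds if and only if no three coordinates of
$\mu$ are equal (Theorem~\ref{thm:generate}). In Section~\ref{sec:nonzero} we use
this to move endomorphisms from one weight space to a higher one. For simply
laced $\g$, we prove in Theorem~\ref{thm:main} that $V[\mu]$ is irreducible
whenever $\mu\neq0$ is interior to the weight polytope. Theorem~\ref{thm:general}
then reduces an arbitrary weight space to zero weight spaces of Levi subalgebras.
In particular, all regular weight spaces are irreducible. Consequences for braid
groups and tensor products are gathered in Corollary~\ref{cor:final}. We do not
classify the reducible zero weight spaces, and we do not treat types $B$, $C$,
$F$, and $G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Casimir Algebras}

Throughout, $\g$ is either $\gl_n$ or a complex simple Lie algebra of type $A$,
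$D$, or $E$. We write $\alpha_i$ for the simple roots and $W$ for the Weyl group,
and we normalize the inner product so that $\ip\alpha\alpha=2$ for all roots.
Thus $\ip\alpha\beta\in\{-1,0,1\}$ for roots $\alpha\neq\pm\beta$.

\begin{definition}
For a positive root $\alpha$ with $\fsl_2$-triple $(e_\alpha,f_\alpha,h_\alpha)$,
set
\begin{equation}\label{eq:kappa}
\kappa_\alpha=e_\alpha f_\alpha+f_\alpha e_\alpha+\tfrac12h_\alpha^2
=2f_\alpha e_\alpha+h_\alpha+\tfrac12h_\alpha^2 .
\end{equation}
The \emph{Casimir algebra} $\cC\subseteq U(\g)^\h$ is generated by $\h$ and all
the $\kappa_\alpha$. A weight space is called \emph{irreducible} if it is a simple
$\cC$-module.
\end{definition}

\begin{remark}\label{rem:basic}
Let $V$ be a simple finite-dimensional module.
\begin{enumerate}[(i)]
\item The $\kappa_\alpha$ are self-adjoint for a Hermitian form invariant under a
compact real form. So a nonzero $V[\mu]$ is irreducible if and only if
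$\End_\cC(V[\mu])=\CC$.
\item A lift of $w\in W$ maps $V[\mu]$ onto $V[w\mu]$ and permutes the
$\kappa_\alpha$. Hence $\End_\cC(V[\mu])\cong\End_\cC(V[w\mu])$, and it is enough
to study dominant $\mu$.
\item If $\ip\mu\alpha\geq0$, then $e_\alpha\colon V[\mu]\to V[\mu+\alpha]$ is
onto. If $\ip\mu\alpha>0$, then $f_\alpha$ is injective on $V[\mu]$.
\end{enumerate}
\end{remark}

\begin{thm}[\cite{MTL}]\label{thm:MTL}
Every nonzero weight space of a simple finite-dimensional $\fsl_3$-module,
including the space of weight $0$, is irreducible. If $\g$ is simple and is not
$\fsl_2$ or $\fsl_3$, then $V[0]$ is reducible for some simple finite-dimensional
$V$.
\end{thm}

\subsection{Faces of Weight Polytopes}

\begin{notation}\label{not:face}
Let $\g$ be simple, let $V$ be the simple finite-dimensional module of highest
weight $\lambda$, and let $\mu$ be a dominant weight of $V$. Write
$\lambda-\mu=\sum_i k_i\alpha_i$. The \emph{components} of $(\lambda,\mu)$ are the
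connected components of the subdiagram $\{i\mid k_i>0\}$ of the Dynkin diagram.
A component $K$ determines a simple subalgebra $\g_K$ with Casimir algebra
$\cC_K$, and restricted weights $\lambda_K$ and $\mu_K$. Let $V_K$ be the simple
$\g_K$-module of highest weight $\lambda_K$. We call $K$ \emph{null} if
$\mu_K=0$. We call $\mu$ \emph{interior} if every $k_i$ is positive; this says
that $\mu$ lies in the interior of the convex hull of $W\lambda$.
\end{notation}

\begin{lemma}\label{lem:face}
With Notation~\ref{not:face},
$\End_\cC(V[\mu])\cong\bigotimes_K\End_{\cC_K}(V_K[\mu_K])$, where $K$ runs over
the components of $(\lambda,\mu)$. Each $\mu_K$ is dominant and interior for
$V_K$.
\end{lemma}

\begin{proof}
The space $V[\mu]$ is obtained from a highest weight vector by applying the
$f_{\alpha_i}$ with $k_i>0$. Hence $V[\mu]\cong\bigotimes_KV_K[\mu_K]$. If a
positive root $\beta$ is supported on $K$, then $\kappa_\beta$ acts on the factor
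indexed by $K$. If it is supported on no component, then $\mu+\beta$ is not a
weight of $V$, and $\kappa_\beta$ acts by a scalar by \eqref{eq:kappa}. The last
claim follows from $\lambda_K-\mu_K=\sum_{i\in K}k_i\alpha_i$.
\end{proof}

\subsection{SAGBI Bases}

We use SAGBI bases \cite{RS,CHV} for a filtration in place of a term order.

\begin{definition}
Let $A$ be an algebra with a filtration $F_0\subseteq F_1\subseteq\cdots$. We call
$\gr A$ its \emph{initial algebra}. A subset of $A$ is a \emph{SAGBI basis} if its
initial forms generate $\gr A$. By induction on the degree, a SAGBI basis
generates $A$.
\end{definition}

Let $U_d\subseteq U(\g)$ be the span of the products of at most $d$ elements of
$\g$. Then $\gr U(\g)=\Sym(\g)$, with Poisson bracket $\{\ ,\ \}$ extending the
Lie bracket. We lift from $\Sym(\g)$ to $U(\g)$ by the symmetrization map
$\sigma$, which commutes with the adjoint action. The following standard fact
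says that these lifts are accurate to one more order than usual.

\begin{lemma}\label{lem:sym}
For homogeneous $u,v\in\Sym(\g)$ of degrees $a$ and $b$,
\begin{align}
\sigma(u)\sigma(v)+\sigma(v)\sigma(u)&\equiv2\sigma(uv)
&&\pmod{U_{a+b-2}},\label{eq:anti}\\
\sigma(u)\sigma(v)-\sigma(v)\sigma(u)&\equiv\sigma(\{u,v\})
&&\pmod{U_{a+b-3}}.\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
The congruences hold modulo $U_{a+b-1}$ and $U_{a+b-2}$, respectively, by the
definitions of $\gr$ and of the bracket. The anti-automorphism of $U(\g)$ that is
$-1$ on $\g$ acts on $\sigma(\Sym^d\g)$ by $(-1)^d$. It acts on the left side of
\eqref{eq:anti} by $(-1)^{a+b}$, and on the left side of \eqref{eq:comm} by
$(-1)^{a+b-1}$. So in each case the next component vanishes.
\end{proof}

\section{Initial algebras of Casimir algebras in type $A$}\label{sec:initial}

In this section $\g=\gl_n$, with matrix units $E_{ij}$, and
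$\mu=(\mu_1,\dots,\mu_n)\in\CC^n$ is arbitrary. We describe the initial algebra
of the specialized centralizer, list the relations to be lifted, and compute
their remainders. The outcome is Theorem~\ref{thm:generate}.

\begin{notation}\label{not:toric}
\begin{enumerate}[(i)]
\item Set $A_\mu=U(\g)^\h/(E_{11}-\mu_1,\dots,E_{nn}-\mu_n)$. This algebra acts on
the $\mu$-weight space of every $\g$-module. Let $F_d\subseteq A_\mu$ be the image
of $U_d\cap U(\g)^\h$, and write $\kappa_{ij}$ for the Casimir operator of the
root of $E_{ij}$.
\item Let $x_{ij}\in\Sym(\g)$ correspond to $E_{ij}$, so that
$\{x_{ij},x_{pq}\}=\delta_{jp}x_{iq}-\delta_{qi}x_{pj}$. Let $P$ be the toric ring
spanned by the monomials of weight zero in the $x_{ij}$ with $i\neq j$.
\item A \emph{cycle} of length $k\geq2$ is a monomial
$$(i_1\,i_2\cdots i_k)=x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ki_1}$$
with distinct indices. It is \emph{level} if $\mu_{i_1}=\cdots=\mu_{i_k}$.
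\item For $u\in\Sym(\g)^\h$, let $y(u)$ be the image of $\sigma(u)$ in $A_\mu$.
\end{enumerate}
\end{notation}

Observe that $2y((i\,j))$ differs from $\kappa_{ij}$ by a constant. Also, for
$u\in\Sym(\g)^\h$ homogeneous of degree $a$, equation \eqref{eq:anti} gives
\begin{equation}\label{eq:cartan}
y(x_{ii}u)\equiv\mu_i\,y(u)\pmod{F_{a-1}}.
\end{equation}

\begin{lemma}\label{lem:sagbi}
The initial algebra of $A_\mu$ is $P$, and the lifts $y(u)$ of the cycles $u$ form
a SAGBI basis of $A_\mu$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $U(\g)^\h$ is a free module over its
central subalgebra $U(\h)$, with basis the ordered weight zero monomials in the
$E_{ij}$, $i\neq j$. Hence $\gr A_\mu=P$. View $x_{ij}$ as an arrow from $i$ to
$j$. A monomial has weight zero exactly when every vertex has as many incoming as
outgoing arrows, and such a directed multigraph is an edge-disjoint union of
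directed cycles.
\end{proof}

We must therefore obtain all cycles from those of length two. The next lemma
records which terms can be subducted once the shorter cycles are available.

\begin{lemma}\label{lem:subduct}
Let $k\geq3$, and let $B\subseteq A_\mu$ be a subalgebra containing the lifts of
all cycles of length less than $k$. Then $F_{k-1}\subseteq B$. Moreover,
$y(w)\in B$ for each monomial $w\in P$ of degree $k+1$ that involves at most $k$
indices.
\end{lemma}

\begin{proof}
A monomial of $P$ of degree less than $k$ is a product of cycles of length less
than $k$. So $F_{k-1}\subseteq B$ by Lemma~\ref{lem:sagbi} and induction on the
degree. The monomial $w$ has too few indices to be a cycle. Thus $w=w_1w_2$ with
$w_1,w_2\in P$ of degree at least $2$, and hence of degree at most $k-1$. By
\eqref{eq:anti},
$$2y(w)\in y(w_1)y(w_2)+y(w_2)y(w_1)+F_{k-1}\subseteq B.\qedhere$$
\end{proof}

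The relations we lift are the Koszul-type relations $uv-vu$, whose lifts are
commutators.

\begin{lemma}\label{lem:lift}
Let $k$ and $B$ be as in Lemma~\ref{lem:subduct}, and let $u,v\in P$ be
homogeneous with $y(u),y(v)\in B$.
\begin{enumerate}[(a)]
\item If $\deg u+\deg v=k+1$, then $y(\{u,v\})\in B$.
\item Suppose that $\deg u+\deg v=k+2$, that $u$ and $v$ together involve at most
$k$ indices, and that
$$\{u,v\}=(x_{pp}-x_{qq})z+w\qquad\text{with } z,w\in P.$$
If $\mu_p\neq\mu_q$, then $y(z)\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases \eqref{eq:comm} gives $y(\{u,v\})\in[y(u),y(v)]+F_{k-1}\subseteq B$.
This proves (a). In (b), the monomials of $w$ have degree $k+1$ and involve at most
$k$ indices, so $y(w)\in B$ by Lemma~\ref{lem:subduct}. Since $\deg z=k$, equation
\eqref{eq:cartan} now yields $(\mu_p-\mu_q)y(z)\in B$.
\end{proof}

\begin{example}\label{ex:brackets}
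The Leibniz rule gives the following brackets.
\begin{align}
\{(1\,2),(2\,3)\}&=(1\,3\,2)-(1\,2\,3),\label{eq:b1}\\
\{(1\,3),(1\,2\,3)-(1\,3\,2)\}&=(x_{11}-x_{33})\big[(1\,2\,3)+(1\,3\,2)\big]
\notag\\
&\qquad+2\,(1\,3)\big[(2\,3)-(1\,2)\big],\label{eq:b2}\\
\{(1\,2),(2\,3\,4)\}&=(2\,1\,3\,4)-(1\,2\,3\,4),\label{eq:b3}\\
\{(1\,2\,3),(3\,4\,1)\}&=(x_{33}-x_{11})(1\,2\,3\,4)
+(1\,3)\big[(1\,2\,4)-(2\,3\,4)\big].\notag
\end{align}
In the last line, the two triangles come from cutting the square $(1\,2\,3\,4)$
along a diagonal, and the square itself is the remainder.
\end{example}

We can now prove the first main result.

\begin{thm}\label{thm:generate}
The algebra $A_\mu$ is generated by the $\kappa_{ij}$ together with the lifts of
the level cycles of length at least three. The $\kappa_{ij}$ alone generate
$A_\mu$ if and only if no three coordinates of $\mu$ are equal.
\end{thm}

\begin{proof}
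Let $B$ be the subalgebra generated by the listed elements. By
Lemma~\ref{lem:sagbi}, it suffices to show that $y(z)\in B$ for every cycle $z$.
We use induction on its length $k$. The case $k=2$ is clear, so assume that
$k\geq3$ and that $z$ is not level.

Suppose that $k=3$. After renaming indices, $z=(1\,2\,3)$ and $\mu_1\neq\mu_3$.
By \eqref{eq:b1} and Lemma~\ref{lem:lift}(a), $B$ contains the lift of
$(1\,2\,3)-(1\,3\,2)$. By \eqref{eq:b2} and Lemma~\ref{lem:lift}(b), it then
contains the lift of $(1\,2\,3)+(1\,3\,2)$. Hence $y(z)\in B$.

Next suppose that $k\geq4$ and that $z$ has two nonadjacent vertices $p,q$ with
$\mu_p\neq\mu_q$. Factor $z=z_1z_2$, where $z_1$ is the path from $q$ to $p$ and
$z_2$ is the path from $p$ to $q$. Both have length at least two. Thus
$$u=z_1x_{pq}\qquad\text{and}\qquad v=z_2x_{qp}$$
are cycles of length less than $k$, and their lengths add up to $k+2$. They have
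only the vertices $p$ and $q$ in common, so $x_{pq}$ and $x_{qp}$ are the only
opposite arrows with one in $u$ and the other in $v$. Only a pair of opposite
arrows has a bracket involving a diagonal variable. Therefore
$\{u,v\}\in(x_{pp}-x_{qq})z+P$, and $y(z)\in B$ by Lemma~\ref{lem:lift}(b).

Finally, suppose that $k\geq4$ and that $\mu_p=\mu_q$ for all nonadjacent $p,q$.
The complement of a $k$-gon is connected for $k\geq5$, and $z$ is not level. So
we may assume $z=(1\,2\,3\,4)$ with $\mu_1=\mu_3\neq\mu_2=\mu_4$. The vertices $2$
and $3$ are nonadjacent in $(2\,1\,3\,4)$, so the lift of this cycle lies in $B$
by the previous case. Now \eqref{eq:b3} and Lemma~\ref{lem:lift}(a) give
$y(z)\in B$. This proves the first statement, and with it the sufficiency in the
second.

For necessity, assume $\mu_1=\mu_2=\mu_3$. Consider the modules $\Sym^3\CC^3$ and
$(\Sym^3\CC^3)^*$ for $\gl_3\times\gl_1^{\,n-3}$. Twist each by a character so
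that its line of weight zero for $\fsl_3$ has weight $\mu$, and induce to $\g$
from the block upper triangular subalgebra. In both induced modules, the
$\mu$-weight space is just this line. On both lines $\kappa_{ij}$ acts by $4$ when
$i<j\leq3$. When $i<j$ and $j>3$, the element $E_{ij}$ kills both lines, so
$\kappa_{ij}$ acts by a scalar depending only on $\mu$. However,
$E_{12}E_{23}E_{31}$ acts by $4$ on the first line and by $-2$ on the second. So
it is not in the subalgebra generated by the $\kappa_{ij}$.
\end{proof}

\section{Casimir algebras on nonzero weight spaces}\label{sec:nonzero}

From now on $\g$ is simple and simply laced, and $V$ is a simple
finite-dimensional module of highest weight $\lambda$. Our plan is to embed
$\End_\cC(V[\mu])$ in the endomorphism ring of a higher weight space.
Theorem~\ref{thm:generate} provides the map.

\begin{lemma}\label{lem:raise}
Let $\alpha$ be a positive root with $\ip\mu\alpha>0$. For every
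$\varphi\in\End_\cC(V[\mu])$ there is a unique
$\varphi'\in\End_\cC(V[\mu+\alpha])$ such that
$\varphi'e_\alpha=e_\alpha\varphi$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:basic}(iii), $e_\alpha$ maps $V[\mu]$ onto $V[\mu+\alpha]$, and
$f_\alpha$ is injective on $V[\mu+\alpha]$. By \eqref{eq:kappa}, $\varphi$ commutes
with $f_\alpha e_\alpha$, so it preserves the kernel of $e_\alpha$. Hence there is
a unique linear map $\varphi'$ with $\varphi'e_\alpha=e_\alpha\varphi$. From
$f_\alpha\varphi'e_\alpha=f_\alpha e_\alpha\varphi=\varphi f_\alpha e_\alpha$ we
also get $f_\alpha\varphi'=\varphi f_\alpha$.

Let $\beta$ be a positive root and set $t=f_\alpha\kappa_\beta e_\alpha$. We claim
that $t$ acts on $V[\mu]$ as an element of $\cC$. If $\beta=\alpha$ or
$\ip\alpha\beta=0$, then $\kappa_\beta$ commutes with $e_\alpha$ and the claim is
clear. Otherwise the root vectors for $\pm\alpha$ and $\pm\beta$ generate a copy
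of $\fsl_3$, and $t$ is an element of weight zero in its enveloping algebra. The
restriction of $\mu$ to this $\fsl_3$ is nonzero because $\ip\mu\alpha>0$, so its
three coordinates are not all equal. The claim now follows from
Theorem~\ref{thm:generate} with $n=3$. Consequently
$$f_\alpha(\kappa_\beta\varphi'-\varphi'\kappa_\beta)e_\alpha
=t\varphi-\varphi t=0 .$$
Since $e_\alpha$ is onto and $f_\alpha$ is injective, $\varphi'$ commutes with
$\kappa_\beta$.
\end{proof}

\begin{lemma}\label{lem:inject}
Adopt Notation~\ref{not:face}. If $\ip\mu{\alpha_i}>0$ and $k_i>0$, then the map
$\varphi\mapsto\varphi'$ from $\End_\cC(V[\mu])$ to $\End_\cC(V[\mu+\alpha_i])$ is
injective.
\end{lemma}

\begin{proof}
Suppose that $\varphi'=0$. Then the image $Y$ of $\varphi$ is a $\cC$-submodule
with $e_{\alpha_i}Y=0$. We show by induction on the height that $e_\gamma Y=0$ for
every positive root $\gamma$ whose support contains $i$.

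If $\gamma\neq\alpha_i$, then $\gamma$ is a sum of two positive roots. Write
$\gamma=\delta+\beta$, with $i$ in the support of $\delta$. By induction,
$e_\delta Y=0$. Since $\ip\delta\beta=-1$, the elements $e_\delta$ and $f_\beta$
commute. For $v\in Y$ we have $f_\beta e_\beta v\in Y$ by \eqref{eq:kappa}, and so
$$f_\beta(e_\delta e_\beta v)=e_\delta(f_\beta e_\beta v)=0 .$$
As $\mu$ is dominant, $\ip{\mu+\gamma}\beta=\ip\mu\beta+1>0$. Hence $f_\beta$ is
injective on $V[\mu+\gamma]$, and $e_\delta e_\beta v=0$. It follows that
$[e_\delta,e_\beta]v=0$, that is, $e_\gamma v=0$.

Let $\n$ be the span of all positive root vectors, and let $\n'$ be the span of
those whose root does not involve $\alpha_i$. For $v\in Y$, what we have shown and
the Poincar\'e--Birkhoff--Witt theorem give $U(\n)v=U(\n')v$. If $v\neq0$, this
space contains a highest weight vector, which forces $k_i=0$. Hence $Y=0$.
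\end{proof}

Raising may take us to a face with a null component. We will arrange that only the
following zero weight spaces occur there. They belong to small representations,
whose zero weight spaces are well understood as $W$-modules (see \cite{Reeder});
we include the short verification.

\begin{lemma}\label{lem:small}
Suppose that $\lambda=\sum_lm_l\alpha_l$ with all $m_l\in\ZZ$, and that $m_j=1$
for some $j$. Then $V[0]$ is irreducible.
\end{lemma}

\begin{proof}
On the zero weight line of the simple $\fsl_2$-module of dimension $2p+1$, the
Casimir operator acts by $2p(p+1)$ and the reflection acts by $(-1)^p$. So each
reflection $s_\alpha$ acts on $V[0]$ as a polynomial in $\kappa_\alpha$. It is
therefore enough to show that $V[0]$ is a simple $W$-module. We use the
coordinates and numbering of \cite{Bourbaki}.

\emph{Type $A_{n-1}$.} Here $\lambda_1\geq\cdots\geq\lambda_n$ are integers with
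sum zero, and $\lambda_1+\cdots+\lambda_j=1$. If $\lambda_j\geq0$, then
$\lambda_1=1$. If $\lambda_j<0$, then $\lambda_{j+1},\dots,\lambda_n$ are negative
with sum $-1$, so $\lambda_n=-1$. Thus $V$ or $V^*$ is the Schur module of a
partition of $n$. By Schur--Weyl duality, its zero weight space is a simple module
for the symmetric group.

\emph{Type $D_r$, $r\geq4$.} Here
$\lambda_1\geq\cdots\geq\lambda_{r-1}\geq|\lambda_r|$ are integers with even sum.
The coefficients are $m_j=\lambda_1+\cdots+\lambda_j$ for $j\leq r-2$, and
$\frac12(\lambda_1+\cdots+\lambda_{r-1}\mp\lambda_r)$ for $j=r-1,r$. So either
$\lambda=(2,0,\dots,0)$ or $\lambda_1=1$. In the first case $V$ is the traceless
symmetric square of $\CC^{2r}$, and $V[0]$ is the standard simple module of
$\mathfrak S_r\subseteq W$.

In the second case, $V$ is $\bigwedge^{2s}\CC^{2r}$ with $2s<r$, or one of the two
halves of $\bigwedge^{2s}\CC^{2r}$ with $2s=r$. Let $u_l,v_l$ be a hyperbolic basis
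of $\CC^{2r}$. The zero weight space of the exterior power has the basis
$\bigwedge_{l\in S}(u_l\wedge v_l)$, where $|S|=s$. The even sign changes in $W$
act on these vectors by characters, which $\mathfrak S_r$ permutes transitively.
Two distinct sets $S$ give the same character only if they are complementary. So
if $2s<r$, each character occurs once. If $2s=r$, each occurs twice in the
exterior power, and hence once in each half, since both halves have nonzero
$W$-stable zero weight spaces. In either case $V[0]$ is simple.

\emph{Type $E$.} The highest root $\theta$ is a weight of $V$, so the coefficient
of $\alpha_j$ in $\theta$ is $1$. This rules out $E_8$. Up to symmetry, it leaves
$j=1$ in $E_6$ and $j=7$ in $E_7$. The coefficients of $\alpha_j$ in the
fundamental weights are, respectively,
$$\big(\tfrac43,1,\tfrac53,2,\tfrac43,\tfrac23\big)\qquad\text{and}\qquad
\big(1,\tfrac32,2,3,\tfrac52,2,\tfrac32\big).$$
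Hence $\lambda=\theta$, and $V[0]=\h$ is the reflection representation.
\end{proof}

These three lemmas combine to give the central result of the paper.

\begin{thm}\label{thm:main}
Let $\g$ be simple and simply laced, and let $V$ be a simple finite-dimensional
$\g$-module. If $\mu\neq0$ is a weight of $V$ in the interior of the weight
polytope, then the Casimir operators $\kappa_\alpha$ act irreducibly on $V[\mu]$.
\end{thm}

\begin{proof}
We may assume that $\mu$ is dominant. Adopt Notation~\ref{not:face}, so that all
$k_l>0$. We argue by induction on $\sum_lk_l$, for all $\g$ at once. Set
$I_0=\{l\mid\ip\mu{\alpha_l}=0\}$. Since $\mu\neq0$, some node lies outside $I_0$.
Choose $i\notin I_0$ with $k_i$ as large as possible.

Let $W_0\subseteq W$ be generated by the simple reflections indexed by $I_0$, and
let $\gamma$ be the element of $W_0\alpha_i$ with $\ip\gamma{\alpha_l}\geq0$ for
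all $l\in I_0$. Then $\gamma$ is a positive root supported on $I_0\cup\{i\}$, in
which $\alpha_i$ has coefficient $1$. The weight $\nu=\mu+\gamma$ is nonzero and
conjugate to $\mu+\alpha_i$. It is dominant, because for $l\notin I_0$ we have
$\ip\mu{\alpha_l}\geq1$ and $\ip\gamma{\alpha_l}\geq-1$. By Lemma~\ref{lem:inject}
and Remark~\ref{rem:basic}(ii), $\End_\cC(V[\mu])$ embeds in $\End_\cC(V[\nu])$.
In particular, $\nu$ is a weight of $V$.

By Lemma~\ref{lem:face}, it remains to show that $V_K[\nu_K]$ is irreducible for
each component $K$ of $(\lambda,\nu)$. If $K$ is not null, this holds by
induction. So let $K$ be null, and write $\lambda-\nu=\sum_lm_l\alpha_l$. Then
$\lambda_K=\sum_{l\in K}m_l\alpha_l$, and by Lemma~\ref{lem:small} it suffices to
find $l\in K$ with $m_l=1$.

Since $\nu\neq0$, the set $K$ is not the whole diagram. Let $j\notin K$ be any node
adjacent to a node $l\in K$. Then $m_j=0$, so the coefficient of $\alpha_j$ in
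$\gamma$ is $k_j>0$. Hence $j\in I_0\cup\{i\}$. Moreover,
\begin{equation}\label{eq:bound}
0\leq\ip\lambda{\alpha_j}\leq\ip\nu{\alpha_j}-m_l .
\end{equation}
If $j$ can be chosen in $I_0$, then $\ip\nu{\alpha_j}=\ip\gamma{\alpha_j}\leq1$,
and \eqref{eq:bound} gives $m_l=1$.

Otherwise, $i$ is the only node outside $K$ that is adjacent to $K$. Then $K$ is a
connected component of the diagram with $i$ removed, and $k_i=1$ because $m_i=0$.
Let $l\in K$ be adjacent to $i$. Suppose that $l\in I_0$, and let $K_0\subseteq K$
be the connected component of $I_0$ containing $l$. The restriction of $\alpha_i$
to $K_0$ is nonzero, hence so is the restriction of its $W_0$-conjugate $\gamma$.
But $\mu$ and $\nu$ both restrict to zero on $K_0$, which is a contradiction.
Therefore $l\notin I_0$, and the choice of $i$ gives
$1\leq m_l\leq k_l\leq k_i=1$.
\end{proof}

Together with Lemma~\ref{lem:face}, this describes all weight spaces in terms of
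zero weight spaces.

\begin{thm}\label{thm:general}
Let $\g$ be simple and simply laced, and adopt Notation~\ref{not:face}. Then
$$\End_\cC(V[\mu])\cong\bigotimes_{K\text{ null}}\End_{\cC_K}(V_K[0]).$$
In particular, $V[\mu]$ is irreducible if and only if $V_K[0]$ is irreducible for
every null component $K$ of $(\lambda,\mu)$.
\end{thm}

\begin{example}
Neither hypothesis of Theorem~\ref{thm:main} can be dropped.
\begin{enumerate}[(a)]
\item By Theorem~\ref{thm:MTL}, some simple $\fsl_4$-module has a reducible zero
weight space. Let $(a_1,\dots,a_4)$ be its highest weight, with sum zero. For
$\fsl_5$, take $\lambda=(a_1,a_1,a_2,a_3,a_4)$ and $\mu=(a_1,0,0,0,0)$. Then
$\mu\neq0$, but $V[\mu]$ is reducible by Theorem~\ref{thm:general}.
\item For $\fsl_n$, reducibility at weight zero is obtained in \cite{MTL} from the
Chevalley involution of a self-dual module. It also occurs without self-duality,
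as a variant of the subspace $\h\wedge\h$ used there for other types shows. Let
$n\geq5$, and let $V\subseteq\bigwedge^4\fsl_n$ be generated by the highest weight
vector
$$v=E_{1,n}\wedge E_{1,n-1}\wedge E_{1,n-2}\wedge E_{2,n}$$
of weight $(3,1,0,\dots,0,-1,-1,-2)$. Since $\h=\ker\alpha\oplus\CC h_\alpha$, the
space $\bigwedge^4\h$ is stable under each $\kappa_\alpha$, with eigenvalues among
$0$ and $4$. The trace form gives a $\g$-map
$\pi\colon\bigwedge^4\fsl_n\to V^*$.

Choose a bijection $c\colon\{1,\dots,n\}\to\ZZ/n$ sending $1,2,n,n-1,n-2$ to
$0,1,2,3,4$. The matrices $(t_{c(p)-c(q)})_{p,q}$ with $t_0=0$ form a Cartan
subalgebra. On it, the four factors of $v$ give the independent functionals
$t_2,t_3,t_4,t_1$. All Cartan subalgebras are conjugate, so
$\pi(\bigwedge^4\h)\neq0$. On the other hand, twice the highest root $\theta$ is a
weight of $V^*$, so $\kappa_\theta$ has an eigenvalue at least $12$ on $V^*[0]$.
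Thus $\pi(\bigwedge^4\h)$ is a nonzero proper $\cC$-submodule of $V^*[0]$.
\end{enumerate}
\end{example}

\begin{cor}\label{cor:final}
Let $\g$ be simple and simply laced, let $V$ be a simple finite-dimensional
$\g$-module, and let $\mu$ be a weight of $V$.
\begin{enumerate}[(i)]
\item If every irreducible component of the root system
$\{\alpha\mid\ip\mu\alpha=0\}$ has rank at most two, then $V[\mu]$ is irreducible.
This covers all regular weights, and all weights of $\fsl_n$ with no four
coordinates equal.
\item If $\mu$ is as in \textup{(i)} or in Theorem~\ref{thm:main}, then for all
$\hbar$ outside a discrete subset of $\CC$, the monodromy of the flat connection
$d-\hbar\sum_{\alpha>0}\kappa_\alpha\,d\alpha/\alpha$ is an irreducible
representation of the pure braid group of $\g$ on $V[\mu]$.
\end{enumerate}
Moreover, the following hold when no three coordinates of $\mu\in\CC^n$ are equal.
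\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For every simple weight module $M$ of $\gl_n$, of any dimension, $M[\mu]$ is
zero or irreducible.
\item If the $\mu_i$ are nonnegative integers, then the algebra of
$\GL_N$-endomorphisms of
$\bigwedge^{\mu_1}\CC^N\otimes\cdots\otimes\bigwedge^{\mu_n}\CC^N$ is generated by
those that act on only two tensor factors. The same is true for symmetric powers.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), every null component has type $A_1$ or $A_2$. Its zero weight space is
one-dimensional in the first case, and irreducible by Theorem~\ref{thm:MTL} in the
second. Now apply Theorem~\ref{thm:general}.

For (ii) we recall the argument of \cite{MTL}. Take a loop with winding number one
about $\ker\alpha$ and zero about the other root hyperplanes. Its monodromy
$T_\alpha$ is entire in $\hbar$, and $(T_\alpha-1)/(2\pi\sqrt{-1}\,\hbar)$ is an
entire function with value $\kappa_\alpha$ at $\hbar=0$. By Burnside's theorem,
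some words in the $\kappa_\alpha$ form a basis of $\End(V[\mu])$. The same words in
these functions form a basis away from the zeros of a nonzero entire function.

For (iii), let $0\neq v\in M[\mu]$. Then $M=U(\gl_n)v$, so $M[\mu]=A_\mu v$, and
Theorem~\ref{thm:generate} applies.

For (iv), Howe duality \cite{Howe} says that in each degree the image of $U(\gl_n)$
is the full commutant of $\GL_N$ on $\bigwedge(\CC^N\otimes\CC^n)$, and likewise on
$\Sym(\CC^N\otimes\CC^n)$. The given tensor product is the $\mu$-weight space for
$\gl_n$, so its endomorphism algebra is the image of $A_\mu$. By
Theorem~\ref{thm:generate} this is generated by the $\kappa_{ij}$, and
$\kappa_{ij}$ acts only on the factors $i$ and $j$.
\end{proof}

\end{document}
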